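\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\msupp}{\mu supp}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A microlocal characterization of Lipschitz graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B.~Jubin showed that the Lipschitz continuity of a continuous map can be read from the microsupport of its graph. We remove the assumption that the set under study is a graph. A locally closed subset of $\R^m\times\R^n$ of dimension at most $m$ has no nonzero horizontal covector in its microsupport if and only if it is locally a lamination by Lipschitz graphs, and the microsupport gives the best Lipschitz constant. This yields microlocal characterizations of Lipschitz and $C^1$ submanifolds and an inverse function theorem. The bound on the dimension is optimal. We also settle Jubin's conjecture on microlocal submersions in all dimensions.
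\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The microlocal theory of sheaves of M.~Kashiwara and P.~Schapira \cite{KS} attaches to every locally closed subset $Z$ of a manifold a closed cone $\msupp(Z)$ in the cotangent bundle, which plays the role of a conormal bundle. N.~Vichery \cite{Vic} used it to define a subdifferential of real-valued functions. B.~Jubin \cite{Ju} then studied continuous maps $f$ through their conormal $\Lambda_f=\msupp(\Gamma_f)$, where $\Gamma_f$ is the graph. His main theorem \cite[Thm.~6.8]{Ju} says that $f$ is Lipschitz if and only if $\Lambda_f$ contains no nonzero horizontal covector. That theorem starts from a set already known to be the graph of a continuous map. We show that the microsupport also produces the graph.

Let $X$ and $Y$ be Euclidean spaces of dimensions $m$ and $n$, let $Z\subseteq X\times Y$ be locally closed, and let $z\in Z$. Consider the condition
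\begin{equation}\tag{$*$}\label{eq:star}
\msupp_z(Z)\cap(X^*\times\{0\})=\{0\}.
\end{equation}
We prove that \emph{$Z$ is near $z$ a lamination by Lipschitz graphs over an open subset of $X$, with totally disconnected transversal, if and only if \eqref{eq:star} holds and $Z$ has dimension at most $m$ near $z$}. It is a single graph if and only if it is moreover locally connected at $z$. The best Lipschitz constant at $z$ is the least $L$ such that $|\xi|\le L|\eta|$ for all $(\xi,\eta)\in\msupp_z(Z)$.

Section~\ref{sec:background} collects the results of sheaf theory that we use.

In Section~\ref{sec:cones}, we translate the inequality $|\xi|\le L|\eta|$, for sets of any dimension, into a cohomological property of cones of slope $L$. This is a quantitative form of one of the definitions of the microsupport in \cite{KS}.

In Section~\ref{sec:lifts}, we deduce that segments of $X$ have Lipschitz lifts to $Z$, and that these lifts are unique if $\dim Z\le m$. Existence is close to known results. Indeed, the microsupport contains the limiting normal cone up to sign \cite{KMS}, and B.~Mordukhovich \cite{Mo} characterized Lipschitz multifunctions by that cone. Uniqueness is the main point, and the limiting normal cone does not give it. For related Lipschitz estimates in codimension one, see \cite{Vic} and the graph selectors in \cite{Gu}.

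Section~\ref{sec:main} contains the characterization above and its consequences. For instance, let $M$ be an $m$-dimensional topological manifold embedded in a manifold $P$, and let $C_z(M,M)$ be its Whitney cone. For every subspace $E\subseteq T_zP$ of codimension $m$, we obtain
\[
C_z(M,M)\cap E=\{0\}\quad\Longleftrightarrow\quad\msupp_z(M)\cap E^\perp=\{0\}.
\]
The direct implication is in \cite[Prop.~7.1]{Ju}, and the case of curves follows from \cite[Prop.~7.4]{Ju}. Jubin's lower and upper bounds on the conormal correspond to particular positions of $E$. We also characterize $C^1$ submanifolds by their microsupport (see \cite{BiG} for characterizations by tangent cones), and we prove an inverse function theorem for continuous maps whose hypothesis is necessary and sufficient. Clarke's theorem \cite{Cl} gives a sufficient condition for Lipschitz maps, and Kummer's theorem \cite{Ku} is the counterpart of ours on the tangent side.

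In Section~\ref{sec:subm}, we turn to sets of dimension greater than $m$. Jubin calls a continuous map a microlocal submersion if its graph satisfies \eqref{eq:star} over the \emph{target}. He conjectures \cite[\S4.2]{Ju} that this is equivalent to the existence of Lipschitz local sections. For maps from dimension $p$ to dimension $q$, with $p\ge q\ge1$, we prove that microlocal submersions always have such sections exactly when $q=1$ or $p=q$, and that the converse implication holds exactly when $p=q$. For $p>q\ge2$ and any $\epsilon\in(0,1)$, we construct a map with
\[
\Lambda_f\subseteq\{(1-\epsilon)|\eta|\le|\xi|\le(1+\epsilon)|\eta|\}
\]
which has no Lipschitz section over any nonempty open set. Thus, for $m\ge2$, a set of dimension $m+1$ satisfying \eqref{eq:star} may contain no Lipschitz graph at all. Finally, we show that for sets of large dimension \eqref{eq:star} depends on the coefficient ring. The general criterion of Section~\ref{sec:cones} therefore cannot be replaced by one free of coefficients.

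\section{Background material}\label{sec:background}

\subsection{Notation and conventions}

We cite the statements of \cite{Ju} by their numbers in the arXiv version. Throughout,
\begin{itemize}
\item $\Bbbk$ is a nonzero commutative ring of finite global dimension, a sheaf is an object of the bounded derived category of sheaves of $\Bbbk$-modules, and cohomology is sheaf cohomology, by default with coefficients in $\Bbbk$;
\item $X$ and $Y$ are Euclidean spaces of dimensions $m,n\ge1$, covectors of $X\times Y$ are written $(\xi,\eta)$, and $\Omega$ is an open subset of $X\times Y$;
\item the \textbf{fibers} of $Z\subseteq X\times Y$ are the sets $Z_x=\{y\mid(x,y)\in Z\}$;
\item $\dim$ is the covering dimension, and $\dim_zZ\le m$ means that some neighborhood of $z$ in $Z$ has dimension at most $m$;
\item $\Lip_x(f)$ is the infimum of the Lipschitz constants of $f$ on neighborhoods of $x$.
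\end{itemize}

We use homotopy invariance, proper base change, and the following standard facts (see \cite[Ch.~II]{KS} and \cite[Ch.~II]{Br}).
\begin{itemize}
\item \emph{Continuity}: if $(A_j)$ is a decreasing sequence of compact sets, then $H^*(\bigcap A_j;F)=\varinjlim H^*(A_j;F)$. The same holds for compact pairs.
\item \emph{Vietoris--Begle}: if $\pi\colon S\to A$ is a continuous map of compact Hausdorff spaces with nonempty contractible fibers, then $\RG(A;F)\simeq\RG(S;\pi^{-1}F)$.
\item If $A$ is locally closed in a Euclidean space, then $H^j_c(A)=0$ for $j>\dim A$.
\end{itemize}
Recall also that the compact open subsets of a totally disconnected locally compact Hausdorff space form a basis.

\subsection{Microsupport of sheaves}

The microsupport $\msupp(F)$ of a sheaf $F$ is the closure of the set of covectors $(w,d\phi(w))$, where $\phi$ is smooth near $w$, $\phi(w)=0$ and $(\RG_{\{\phi\ge0\}}F)_w\ne0$. For a locally closed set $A$, we write $F_A=F\otimes\Bbbk_A$ and $\msupp(A)=\msupp(\Bbbk_A)$. For a continuous map $f$, we write $\Lambda_x(f)$ for the fiber of $\Lambda_f$ at $(x,f(x))$. It is a symmetric cone \cite[Prop.~4.1]{Ju}. The polar of a cone $\gamma$ is $\gamma^\circ=\{\nu\mid\nu\ge0\text{ on }\gamma\}$.

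\begin{proposition}[{\cite[5.1.3, 5.4.14, 5.4.13, 5.3.8, 5.4.19, 5.1.1]{KS}}]\label{prop:KS}
Let $F,G$ be sheaves on an open subset $\Omega$ of a vector space $V$.
\begin{enumerate}
\item In a distinguished triangle, the microsupport of each term lies in the union of the other two.
\item If $\msupp(F)\cap(-\msupp(G))$ lies in the zero section, then $\msupp(F\otimes^{\mathrm L}G)\subseteq\msupp(F)+\msupp(G)$.
\item If $N$ is a closed submanifold and $\msupp(F)\cap T^*_N\Omega$ lies in the zero section, then every element of $\msupp(F|_N)$ is the restriction of an element of $\msupp(F)$.
\item If $\gamma$ is a closed convex cone with nonempty interior and $A\subseteq V$ is closed with $A+\gamma=A$, then $\msupp(A)\subseteq V\times\gamma^\circ$.
\item Let $\phi$ be smooth and proper on $\supp F$, and let $a<b$. If $d\phi(w)\notin\msupp(F)$ whenever $a\le\phi(w)<b$, then $\RG(\{\phi<b\};F)\to\RG(\{\phi<a\};F)$ is an isomorphism.
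\item Let $(w_0,\nu)\in T^*\Omega$, and let $\gamma$ be a closed convex cone with $\nu<0$ on $\gamma\setminus\{0\}$. Let $\epsilon>0$ and $H=\{w\mid\langle\nu,w-w_0\rangle\ge-\epsilon\}$. Assume that for all $w$ near $w_0$, one has $H\cap(w+\gamma)\subseteq\Omega$ and
\[
\RG(H\cap(w+\gamma);F)\xrightarrow{\sim}\RG(\partial H\cap(w+\gamma);F).
\]
Then $(w_0,\nu)\notin\msupp(F)$.
\end{enumerate}
\end{proposition}

\section{Slopes and cones}\label{sec:cones}

In this section, we make \eqref{eq:star} quantitative and characterize it without any assumption on the dimension.

\subsection{Definition and first properties}

\begin{definition}
For $L\ge0$, set $\Sigma_L=\{(\xi,\eta)\mid|\xi|\le L|\eta|\}$. A sheaf $F$ on $\Omega$ has \textbf{slope at most $L$} if $\msupp(F)\subseteq\Omega\times\Sigma_L$. A closed subset $Z$ of $\Omega$ has slope at most $L$ if $\Bbbk_Z$ does. For $z\in Z$, we set
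\[
\slope_z(Z)=\inf\{L\ge0\mid\msupp_z(Z)\subseteq\Sigma_L\}\in[0,+\infty].
\]
\end{definition}

The microsupport is a closed cone. Hence \eqref{eq:star} is equivalent to $\slope_z(Z)<\infty$, and if $L>\slope_z(Z)$, then $Z$ has slope at most $L$ in a neighborhood of $z$. By Proposition~\ref{prop:KS}(3), having slope at most $L$ is preserved by restriction to $X'\times Y$, for any affine subspace $X'$ of $X$.

\begin{lemma}\label{lem:sweep}
Let $X=\R$, with coordinate $t$, and let $F$ have slope at most $L$. Let $\lambda>L$ and $\gamma=\{(t,y)\mid t\ge0,\ |y|\le\lambda t\}$. Let $A_2\subseteq A_1$ be closed subsets of $\R\times Y$ with $A_i+\gamma=A_i$, and let $T\in\R$. If $S=(A_1\setminus A_2)\cap\{t\le T\}$ is relatively compact in $\Omega$, then
\[
\RG_c(S\cap\{t<T\};F)=0.
\]
\end{lemma}

\begin{proof}
The sheaf $G=F_S$ has compact support. Over $\{t<T\}$, the microsupport of $\Bbbk_S$ lies in $\gamma^\circ=\{\xi\ge\lambda|\eta|\}$, by Proposition~\ref{prop:KS}(1) and~(4). Since $\Sigma_L\cap(-\gamma^\circ)=\{0\}$, Proposition~\ref{prop:KS}(2) shows that $\msupp(G)$ lies there in $\Sigma_L+\gamma^\circ$. This sum does not contain $-dt$, because $-dt-\gamma^\circ\subseteq(-\gamma^\circ)\setminus\{0\}$.

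By Proposition~\ref{prop:KS}(5) with $\phi=-t$, one has $\RG(\Omega;G)\simeq\RG(\{t>T'\};G)$ for all $T'<T$. Letting $T'$ tend to $T$ gives $\RG(\Omega;G)\simeq\RG(\{t=T\};G)$. The triangle $G_{\{t<T\}}\to G\to G_{\{t=T\}}\xrightarrow{+1}$ concludes.
\end{proof}

\subsection{The cone criterion}

For $w=(a,y_0)\in X\times Y$ and $b\in X\setminus\{a\}$, the \textbf{cone of slope $L$} with vertex $w$ over $[a,b]$ is
\[
\Delta_L(w,b)=\{(x,y)\mid x\in[a,b],\ |y-y_0|\le L|x-a|\}.
\]
Its \textbf{base} is its intersection with $\{b\}\times Y$.

\begin{proposition}[cone criterion]\label{prop:cone}
A sheaf $F$ on $\Omega$ has slope at most $L$ if and only if, for every cone $\Delta\subseteq\Omega$ of slope $L$ with base $B$, the restriction $\RG(\Delta;F)\to\RG(B;F)$ is an isomorphism.
\end{proposition}

For $F=\Bbbk_Z$, the condition reads $H^*(Z\cap\Delta)\xrightarrow{\sim}H^*(Z\cap B)$.

\begin{proof}
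(i) Necessity. Let $\Delta=\Delta_L(w,b)$. After restricting to the line through $a$ and $b$, we may assume that $X=\R$ and $a<b$. For $\lambda>L$ close to $L$, one has $\Delta_\lambda(w,b)\subseteq\Omega$. Lemma~\ref{lem:sweep} with $A_1=w+\gamma$, $A_2=\varnothing$ and $T=b$ gives the isomorphism for this cone. Let $\lambda$ decrease to $L$ and use continuity.

(ii) Sufficiency. Let $w_0\in\Omega$ and $\nu=(\xi,\eta)$ with $|\xi|>L|\eta|$. Identify $X^*$ with $X$, and set
\[
e=-\xi/|\xi|,\qquad\tau(x,y)=\langle e,x\rangle,\qquad\gamma=\{(te,y)\mid t\ge0,\ |y|\le Lt\}.
\]
Then $\nu<0$ on $\gamma\setminus\{0\}$. Choose $T>\tau(w_0)$ such that $K_w=(w+\gamma)\cap\{\tau\le T\}$ lies in $\Omega$ for $w$ near $w_0$. Set $F'=F_{\{\tau<T\}}$. The hypothesis gives $\RG(K_w;F')=0$ whenever $K_w\subseteq\Omega$.

Let $A\subseteq\Omega\cap\{\tau\le T\}$ be a compact convex set such that $K_w\subseteq A$ for all $w\in A$. We claim that $\RG(A;F')=0$. As in \cite[\S3.5]{KS}, consider $S=\{(w,w')\in A\times A\mid w'\in w+\gamma\}$ and its projections $\pi_1,\pi_2$. The fibers of $\pi_2$ are nonempty and convex, so $\RG(A;F')\simeq\RG(S;\pi_2^{-1}F')$. The fibers of $\pi_1$ are the sets $K_w$, so $\mathrm R\pi_{1*}\pi_2^{-1}F'=0$ by proper base change. This proves the claim.

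Define $H$ as in Proposition~\ref{prop:KS}(6), with $\epsilon$ so small that $H\cap(w+\gamma)\subseteq\{\tau<T\}$ for $w$ near $w_0$. The claim applies to $K_w$ and to $K_w\setminus\Int H$. Hence $\RG_c((w+\gamma)\cap\Int H;F)=0$, which is the hypothesis of Proposition~\ref{prop:KS}(6). So $(w_0,\nu)\notin\msupp(F)$.
\end{proof}

\section{Lifts and fibers}\label{sec:lifts}

In this section, $Z$ is a closed subset of $\Omega$. We lift segments to $Z$ and relate the fibers of $Z$ to its dimension.

\subsection{Lifting segments}

An \textbf{$L$-lift} of $[a,b]$ from $(a,y_0)\in Z$ is an $L$-Lipschitz map $\sigma\colon[a,b]\to Y$ whose graph lies in $Z$ and such that $\sigma(a)=y_0$.

\begin{lemma}\label{lem:lift}
Assume that $Z$ has slope at most $L$. Let $w=(a,y_0)\in Z$ with $\Delta_L(w,b)\subseteq\Omega$. Then $[a,b]$ has an $L$-lift from $w$. This lift is unique if the fibers of $Z$ are totally disconnected.
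\end{lemma}

\begin{proof}
Let $\Delta=\Delta_L(w,b)$, with base $B$.

(i) Existence. By the cone criterion, $H^0(Z\cap B)\simeq H^0(Z\cap\Delta)\ne0$, so $B$ meets $Z$. Divide $[a,b]$ into $j$ equal parts and apply this observation to each part in turn; all the cones involved lie in $\Delta$. We obtain a piecewise affine $L$-Lipschitz map whose graph starts at $w$, lies in $\Delta$, and has its vertices in $Z$. As $j\to\infty$, a subsequence converges by Arzel\`a--Ascoli. The limit is an $L$-lift because $Z\cap\Delta$ is closed.

(ii) Uniqueness. The union of the graphs of two $L$-lifts $\sigma,\sigma'$ is a connected subset of $Z\cap\Delta$. By the cone criterion in degree $0$, every locally constant function on $Z\cap B$ extends to one on $Z\cap\Delta$. It therefore takes the same value at $(b,\sigma(b))$ and $(b,\sigma'(b))$. Such functions separate the points of the compact totally disconnected set $Z\cap B$, so $\sigma(b)=\sigma'(b)$. The same applies with $b$ replaced by any point of $(a,b)$.
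\end{proof}

\begin{corollary}\label{cor:convex}
Let $Z\subseteq X\times Y$ be closed with nonempty convex fibers. Then $Z$ has slope at most $L$ if and only if $x\mapsto Z_x$ is $L$-Lipschitz for the Hausdorff distance.
\end{corollary}

\begin{proof}
Necessity follows from Lemma~\ref{lem:lift}. Conversely, let $\Delta$ be a cone of slope $L$ over $[a,b]$, with base $B$. The projection $Z\cap\Delta\to[a,b]$ has compact convex fibers. By the Lipschitz condition, its image is empty or of the form $[a',b]$. So $Z\cap\Delta$ and $Z\cap B$ are both empty or both have the cohomology of a point, and the cone criterion applies.
\end{proof}

\subsection{Dimension of the fibers}

\begin{lemma}\label{lem:shift}
Assume that $Z$ has slope at most $L$. Let $a\in X$, and let $V\subseteq Y$ be a bounded open set with $\{a\}\times\overline V\subseteq\Omega$. There is a relatively compact open subset $W$ of $\Omega$ such that
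\[
H_c^{j+m}(Z\cap W)\simeq H^j_c(Z_a\cap V)\qquad\text{for all }j.
\]
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Write $X=\R\times X'$ orthogonally, with $a\in\{0\}\times X'$, and set $Y'=X'\times Y$. The induction hypothesis, applied to $Z\cap\{t=0\}$, gives a bounded open set $V'\subseteq Y'$ with $\{0\}\times\overline{V'}\subseteq\Omega$ and
\[
H_c^{j+m-1}(Z\cap(\{0\}\times V'))\simeq H_c^j(Z_a\cap V).
\]
The set $Z$ has slope at most $L$ also for the decomposition $\R\times Y'$. For $\lambda>L$ large enough, the open set
\[
W=\{(t,y')\mid\lambda|t|<d(y',Y'\setminus V')\}
\]
is relatively compact in $\Omega$. Apply Lemma~\ref{lem:sweep} with $A_1=\{t\ge0\}$, $A_2=A_1\setminus W$ and $T$ large. The equality $A_2+\gamma=A_2$ holds because the distance function is $1$-Lipschitz. We get $H^*_c(Z\cap W\cap\{t\ge0\})=0$, and by symmetry $H^*_c(Z\cap W\cap\{t\le0\})=0$. The Mayer--Vietoris sequence of these two closed subsets of $Z\cap W$ gives $H_c^{i+1}(Z\cap W)\simeq H^i_c(Z\cap(\{0\}\times V'))$ for all $i$.
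\end{proof}

\begin{proposition}\label{prop:fibers}
If $Z$ has slope at most $L$ and $\dim Z\le m$, then its fibers are totally disconnected.
\end{proposition}

\begin{proof}
Let $y_0\ne y_1$ in $Z_a$. Choose a bounded open set $V_0$ containing both points, with $\{a\}\times\overline{V_0}\subseteq\Omega$, and set $V=V_0\setminus\{y_0,y_1\}$. By Lemma~\ref{lem:shift}, $H^1_c(Z_a\cap V)\simeq H_c^{m+1}(Z\cap W)=0$. The exact sequence
\[
H^0_c(Z_a\cap V_0)\longrightarrow H^0(\{y_0,y_1\})\longrightarrow H^1_c(Z_a\cap V)
\]
thus gives a compactly supported locally constant function with values $0$ at $y_0$ and $1$ at $y_1$. Its support is a compact open subset of $Z_a$ which contains $y_1$ but not $y_0$.
\end{proof}

\section{Main results}\label{sec:main}

We now characterize Lipschitz laminations and Lipschitz graphs, and apply the result to submanifolds and to maps.

\subsection{Characterization of Lipschitz laminations and graphs}

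\begin{definition}
A set $Z\subseteq X\times Y$ is \textbf{$L$-laminated at $z$} if there are an open ball $U\subseteq X$, a compact totally disconnected space $\Theta$, and $L$-Lipschitz maps $s_\theta\colon U\to Y$ such that $(x,\theta)\mapsto(x,s_\theta(x))$ is a homeomorphism from $U\times\Theta$ onto an open neighborhood of $z$ in $Z$. The graphs of the $s_\theta$ are the \textbf{leaves}.
\end{definition}

\begin{theorem}\label{thm:lam}
Let $Z\subseteq X\times Y$ be locally closed and let $z\in Z$. The following are equivalent:
\begin{enumerate}
\item \eqref{eq:star} holds and $\dim_zZ\le m$;
\item \eqref{eq:star} holds and some neighborhood of $z$ in $Z$ has totally disconnected fibers;
\item $Z$ is $L$-laminated at $z$ for some $L$.
\end{enumerate}
In that case, the infimum of these constants $L$ is $\slope_z(Z)$.
\end{theorem}

\begin{proof}
We may assume that $Z$ is closed in an open set $\Omega$, which we shrink freely around $z$.

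(1)$\Rightarrow$(2) is Proposition~\ref{prop:fibers}.

(2)$\Rightarrow$(3). Let $L>\slope_z(Z)$. We may assume that $z=(0,0)$, that $Z$ has slope at most $L$, and that its fibers are totally disconnected. Choose $r,R>0$ with $\overline B(0,r)\times\overline B(0,3R)\subseteq\Omega$ and $2Lr<R$, and set $U=B(0,r)$.

(i) Transport. Let $x,x'\in U$ and $y\in Z_x$ with $|y|<2R$. By Lemma~\ref{lem:lift}, $[x,x']$ has a unique $L$-lift from $(x,y)$. Denote its endpoint by $P_{x,x'}(y)\in Z_{x'}$, with $P_{x,x}(y)=y$. This point depends continuously on $(x,y,x')$. Indeed, when the data converge, the lifts parametrized by $[0,1]$ are equicontinuous, and each of their cluster points is the unique lift for the limit data.

(ii) Leaves. Let $\Theta\subseteq B(0,R)$ be a compact open neighborhood of $0$ in $Z_0$. For $\theta\in\Theta$, set $s_\theta(x)=P_{0,x}(\theta)$, so that $|s_\theta(x)|<2R$. Given $x,x'\in U$, the path
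\[
t\longmapsto P_{tx,x'}(s_\theta(tx)),\qquad t\in[0,1],
\]
is continuous with values in $Z_{x'}$, hence constant. Its values at $0$ and $1$ give $s_\theta(x')=P_{x,x'}(s_\theta(x))$. Therefore $s_\theta$ is $L$-Lipschitz.

(iii) Product structure. The set
\[
Z'=\{(x,y)\in Z\mid x\in U,\ |y|<2R,\ P_{x,0}(y)\in\Theta\}
\]
is an open neighborhood of $z$ in $Z$. The reverse of an $L$-lift is an $L$-lift. By uniqueness, the continuous maps $(x,\theta)\mapsto(x,s_\theta(x))$ and $(x,y)\mapsto(x,P_{x,0}(y))$ are mutually inverse bijections between $U\times\Theta$ and $Z'$.

(3)$\Rightarrow$(1). We may assume that $\Omega\subseteq U\times Y$ and that $Z$ is the union of the leaves. Then $\dim Z=\dim(U\times\Theta)=m$. Let $\Delta\subseteq\Omega$ be a cone of slope $L$ over $[a,b]$, with base $B$. If $(x,s_\theta(x))\in\Delta$, then $(x',s_\theta(x'))\in\Delta$ for all $x'\in[x,b]$. Sliding along the leaves is therefore a deformation retraction of $Z\cap\Delta$ onto $Z\cap B$. By the cone criterion, $Z$ has slope at most $L$.

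The last two implications also prove the assertion on the constants.
\end{proof}

\begin{theorem}\label{thm:graph}
Let $Z\subseteq X\times Y$ be locally closed and let $z=(x,y)\in Z$. Then $Z$ coincides near $z$ with the graph of a Lipschitz map $f$ defined on a neighborhood of $x$ if and only if
\begin{enumerate}
\item \eqref{eq:star} holds,
\item $\dim_zZ\le m$, and
\item $Z$ is locally connected at $z$.
\end{enumerate}
In that case, $\Lip_x(f)=\slope_z(Z)$.
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{thm:lam}. Conversely, the first two conditions give a lamination. A small connected neighborhood of $z$ in $Z$ has a connected image in $\Theta$, so it lies in one leaf. The formula is the last assertion of Theorem~\ref{thm:lam}.
\end{proof}

\begin{example}
Each condition is needed. In $\R\times\R$, at the origin, the graph of $x^{1/3}$ fails only the first. The set $\{|y|\le|x|\}$ fails only the second, by Corollary~\ref{cor:convex}. The product of $\R$ with the Cantor set fails only the third.
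\end{example}

Theorem~\ref{thm:lam} also removes the continuity assumption from \cite[Thm.~6.8]{Ju}.

\begin{corollary}
Let $f$ be any map from an open subset of $X$ to $Y$ with locally closed graph. Then $f$ is Lipschitz near $x$ if and only if $\Gamma_f$ satisfies \eqref{eq:star} at $(x,f(x))$.
\end{corollary}

\begin{proof}
The fibers of $\Gamma_f$ have at most one point, and a leaf contained in $\Gamma_f$ is the graph of a restriction of $f$.
\end{proof}

\subsection{Topological submanifolds}

Let $P$ be a manifold of dimension $m+n$. For $M\subseteq P$, the \textbf{Whitney cone} $C_z(M,M)$ is the set of limits, in a chart, of $c_j(w_j-w_j')$, where $c_j>0$ and $w_j,w_j'\in M$ tend to $z$.

\begin{theorem}\label{thm:dual}
Let $M\subseteq P$ be an $m$-dimensional topological manifold for the induced topology, not necessarily locally flat. Let $z\in M$, and let $E\subseteq T_zP$ be a subspace of codimension $m$. Fix a chart at $z$ with values in $X\times Y$ in which $E=\{0\}\times Y$. The following are equivalent:
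\begin{enumerate}
\item $M$ is near $z$ the graph of a Lipschitz map on an open subset of $X$;
\item $C_z(M,M)\cap E=\{0\}$;
\item $\msupp_z(M)\cap E^\perp=\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $M$ is locally compact, hence locally closed, so (1)$\Leftrightarrow$(3) follows from Theorem~\ref{thm:graph}. For (1)$\Leftrightarrow$(2), we argue as in \cite[Prop.~3.4]{Ju}. Condition~(2) means that $|y-y'|\le C|x-x'|$ for some $C$ and all points $(x,y),(x',y')$ of $M$ near $z$. This follows from~(1). Conversely, it makes the projection $M\to X$ injective near $z$, hence open by invariance of domain, which gives~(1).
\end{proof}

\begin{remark}
Let $M=\Gamma_f$ with $f$ continuous, and write $C$ and $\Lambda$ for its Whitney cone and microsupport at $z$. Given nonzero $v\in C$ and $\eta\in Y^*$, choose $E^\perp$ inside $v^\perp\cap(X^*\times\R\eta)$. Then $\Lambda$ contains a nonzero element of this space, which is the inclusion of \cite[Thm.~6.5]{Ju}. Given nonzero $\nu\in\Lambda$ and $u\in X$, choose $E$ inside $\nu^\perp\cap(\R u\times Y)$. Then $C$ contains a nonzero element of this space, which is the inclusion of \cite[Thm.~6.9]{Ju}.
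\end{remark}

\begin{corollary}
A locally closed subset $Z$ of $P$ is an $m$-dimensional $C^1$ submanifold if and only if it is locally connected, $\dim Z\le m$, and for every $z\in Z$ the cone $\msupp_z(Z)$ lies in an $n$-dimensional vector subspace.
\end{corollary}

\begin{proof}
If $Z$ is a $C^1$ submanifold, it is near $z$ a graph with derivative zero at that point. Theorem~\ref{thm:graph} then gives $\slope_z(Z)=0$, that is, $\msupp_z(Z)\subseteq\{0\}\times Y^*$.

Conversely, choose a chart in which $\msupp_z(Z)\subseteq\{0\}\times Y^*$. By Theorem~\ref{thm:graph}, $Z$ is near $z$ the graph of a Lipschitz map $f$. Each $\Lambda_x(f)$ contains no nonzero horizontal covector and lies in an $n$-dimensional subspace. By \cite[Prop.~6.12]{Ju}, this makes $f$ strictly differentiable at every point, hence $C^1$.
\end{proof}

\subsection{Inverse function theorem}

A continuous map $f\colon M\to N$ between manifolds is a \textbf{microlocal submersion at $x$} if $\Lambda_x(f)\cap(\{0\}\times T^*_{f(x)}N)=\{0\}$; see \cite[Def.~4.6]{Ju}. In charts, this is condition \eqref{eq:star} for the transposed graph
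\[
Z_f=\{(f(x),x)\mid x\in M\}\subseteq N\times M.
\]

\begin{theorem}\label{thm:inverse}
Let $f\colon M\to N$ be a continuous map between manifolds of the same dimension. Then $f$ is a microlocal submersion at $x$ if and only if it maps an open neighborhood of $x$ homeomorphically onto an open neighborhood of $f(x)$, with Lipschitz inverse.
\end{theorem}

\begin{proof}
The set $Z_f$ is homeomorphic to $M$. By Theorem~\ref{thm:graph}, the microlocal condition holds if and only if some open neighborhood of $(f(x),x)$ in $Z_f$ is the graph of a Lipschitz map $g$ on an open set $V\subseteq N$. In that case $g(V)$ is open in $M$, and $f|_{g(V)}$ is the inverse of $g$. The converse is clear.
\end{proof}

\section{Microlocal submersions}\label{sec:subm}

Let $f\colon M\to N$ be continuous, with $\dim M=p$ and $\dim N=q\ge1$. We say that $f$ \textbf{has Lipschitz local sections} if for every $x\in M$ there is a Lipschitz map $s$, defined near $f(x)$, with $f\circ s=\mathrm{id}$ and $s(f(x))=x$. In this section, we compare this property with being a microlocal submersion at every point.

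\subsection{First properties}

\begin{proposition}\label{prop:open}
A microlocal submersion is an open map. If $q=1$ or $p=q$, it has Lipschitz local sections.
\end{proposition}

Openness was noted in \cite[\S4.2]{Ju} for $q=1$ and, following Schapira, for subanalytic maps.

\begin{proof}
Work in charts and let $L>\slope_{(f(x),x)}(Z_f)$. By Lemma~\ref{lem:lift}, $f(\overline B(x,Lr))\supseteq\overline B(f(x),r)$ for small $r$. If $q=1$, lifts of two segments on either side of $f(x)$ form a Lipschitz section. The case $p=q$ is Theorem~\ref{thm:inverse}.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $c>0$, and let $f_j\colon\R^p\to\R^q$ be smooth maps with $|df_j^{\mathsf T}\eta|\ge c|\eta|$ at every point and for every $\eta$. If $f_j\to f$ locally uniformly, then $Z_f$ has slope at most $1/c$.
\end{lemma}

\begin{proof}
Let $\Delta\subseteq\R^q\times\R^p$ be a cone of slope $1/c$ over $[a,b]$, with base $B$. Set $A=Z_f\cap\Delta$. Let $A_\epsilon$ be the set of points of $\Delta$ at distance at most $\epsilon$ from $Z_f$.

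Let $e=(b-a)/|b-a|$. The vector field $df_j^{\mathsf T}(df_j\,df_j^{\mathsf T})^{-1}e$ has norm at most $1/c$. So its flow $\psi^j_t$ is complete, and $f_j\circ\psi^j_t=f_j+te$. For $(v,x)\in A$ and $t\in[0,1]$, set
\[
h_t(v,x)=\big(v+t(b-v),\ \psi^j_{t|b-v|}(x)\big).
\]
This homotopy stays in $\Delta$, fixes $A\cap B$, and ends in $B$. Its distance to $Z_f$ is at most $2\sup|f-f_j|$, the supremum being taken over the projection of $\Delta$ to $\R^p$. For $j$ large, it therefore stays in $A_\epsilon$.

Hence the restriction $H^*(A_\epsilon,A_\epsilon\cap B)\to H^*(A,A\cap B)$ is zero for every $\epsilon>0$. By continuity, $H^*(A,A\cap B)=0$, and the cone criterion applies.
\end{proof}

\subsection{A model with long lifts}

We perturb the projection $\C\times\R\to\C$ in a way that commutes with a screw motion. A closed lift of the unit circle will then be forced to follow the graph of a long partial sum of the Weierstrass series $\sum2^{-k}\cos(2^ku)$.

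\begin{lemma}\label{lem:model}
There are constants $C>0$ and $\kappa_0\in(0,1/2)$ with the following property. For every $\kappa\in(0,\kappa_0)$ and every integer $\ell\ge1$, there are maps $\mu_\alpha\colon\C\times\R\to\C$, for $\alpha\in[0,1]$, smooth in $(\alpha,w,z)$ and periodic in $z$, such that:
\begin{enumerate}
\item $|\mu_\alpha(w,z)-w|\le2\kappa$, and $\mu_\alpha(w,z)=w$ if $\alpha=0$ or $\big||w|-1\big|\ge\kappa$;
\item both singular values of $d\mu_\alpha$ lie in $[1-C\kappa,1+C\kappa]$ at every point;
\item every closed curve $c\colon[0,2\pi]\to\C\times\R$ with $\mu_1(c(\theta))=e^{i\theta}$ has length at least $\kappa^2\sqrt\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The constants in $O(\cdot)$ below are absolute. In particular, they do not depend on $\ell$.

(i) A function of two variables. Fix a smooth function $\chi\colon\R\to[0,1]$, equal to $1$ on $[-1/2,1/2]$ and to $0$ outside $(-1,1)$. With $\nu_k=2^k/\kappa$, set
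\[
W(s,u)=\alpha\kappa\sum_{k=0}^{\ell-1}\nu_k^{-1}\chi(\nu_ks)\cos(\nu_ku),\qquad D=\partial_uW,\qquad R=W+s\sqrt{1+D^2}.
\]
These functions are $2\pi\kappa$-periodic in $u$, and $R=s$ if $|s|\ge\kappa$ or $\alpha=0$. For each $s$, at most one $k$ has $\chi'(\nu_ks)\ne0$, and the sum of those $\nu_k|s|$ that are less than $1$ is at most $2$. Hence $\partial_sW$, $s\,\partial_sD$ and $s\,\partial_uD$ are all $O(\kappa)$. It follows that
\[
\partial_sR=\sqrt{1+D^2}+O(\kappa),\qquad\partial_uR=D+O(\kappa).
\]
For $\kappa$ small, $s\mapsto R(s,u)$ is thus an increasing diffeomorphism of $\R$, equal to the identity outside $(-\kappa,\kappa)$. Let $g(\cdot,u)$ be its inverse. The gradient $(g_1,g_2)$ of $g$ is $(1,-\partial_uR)/\partial_sR$, so
\[
|\nabla g|=\frac{\sqrt{1+(\partial_uR)^2}}{\partial_sR}=1+O(\kappa).
\]

(ii) The map. Set
\[
\mu_\alpha(\rho e^{i\theta},z)=\big(1+g(\rho-1,z-\kappa\theta)\big)e^{i\theta}.
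\]
This is well defined by periodicity and satisfies~(1), so it is smooth also at $\rho=0$. On $\{|\rho-1|\le\kappa\}$, use the orthonormal coframe $(d\rho,\rho\,d\theta,dz)$ and the orthonormal frame $(e^{i\theta},ie^{i\theta})$. The matrix of $d\mu_\alpha$ is
\[
\begin{pmatrix}g_1&-\kappa g_2/\rho&g_2\\0&(1+g)/\rho&0\end{pmatrix}.
\]
It differs by $O(\kappa)$ from the matrix with orthonormal rows $(g_1,0,g_2)/|\nabla g|$ and $(0,1,0)$. This proves~(2).

(iii) Closed lifts. Let $\alpha=1$. A curve as in~(3) has the form $c(\theta)=(\rho(\theta)e^{i\theta},z(\theta))$, with
\[
\rho(\theta)=1+W(0,u(\theta)),\qquad u(\theta)=z(\theta)-\kappa\theta.
\]
Since $c$ is closed, $u(2\pi)=u(0)-2\pi\kappa$. So $u$ runs through a full period, and the length of $c$ is at least the total variation of $W(0,\cdot)$ over a period. This variation is
\[
\kappa^2\int_0^{2\pi}|S(t)|\,dt,\qquad\text{where }S(t)=\sum_{k=0}^{\ell-1}\sin(2^kt).
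\]
We use the classical estimate for lacunary sums, with norms taken for the normalized measure. One has $\|S\|_2^2=\ell/2$. Also $\|S\|_4^4\le\|\sum_ke^{i2^kt}\|_4^4\le2\ell^2$, because $2^j+2^k$ determines $\{j,k\}$. H\"older's inequality gives $\|S\|_1\ge\|S\|_2^3/\|S\|_4^2\ge\sqrt\ell/4$, which proves~(3).
\end{proof}

\subsection{Microlocal submersions without Lipschitz sections}

Fix $\epsilon\in(0,1)$ and set $I=(1-\epsilon,1+\epsilon)$. Let $\mathcal S$ be the set of smooth maps $\R^3\to\C$ whose differential has both singular values in $I$ at every point.

\begin{lemma}\label{lem:insert}
Let $D\subseteq\C$ be a closed disc, let $Q\subseteq\R^3$ be a closed ball, and let $K>0$. Every $f_0\in\mathcal S$ is a uniform limit of maps $f\in\mathcal S$ which have no $K$-Lipschitz section $D\to Q$.
\end{lemma}

\begin{proof}
We may assume that $D$ is centered at $0$.

(i) Coordinates along a fiber. Let $\Gamma=f_0^{-1}(0)$. The lifts of segments orthogonal to the fibers of $f_0$ have bounded speed, so they exist for all time. Lifting the rays from $0$ gives a homeomorphism $\Gamma\times\C\to\R^3$. Thus $\Gamma$ is contractible, and is a properly embedded line.

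Extend an arclength parameter of $\Gamma$ to a smooth function $\zeta$ on $\R^3$ whose gradient along $\Gamma$ is tangent to $\Gamma$. Set $\Phi=(f_0,\zeta)\colon\R^3\to\C\times\R$. Along $\Gamma$, the singular values of $d\Phi$ are $1$ and those of $df_0$.

Choose a smooth compactly supported function $\alpha\colon\R^3\to[0,1]$ equal to $1$ on $Q$. As $r\to0$, the compact sets $A_r=\{|f_0|\le2r\}\cap\supp\alpha$ decrease to a subset of $\Gamma$. So there is a compact interval $J\subseteq I$ containing the singular values of $d\Phi$ on $A_r$ for all small $r$.

(ii) The perturbation. Choose $\kappa$ with $[1-C\kappa,1+C\kappa]\cdot J\subseteq I$, and then $\ell$ with $\kappa^2\sqrt\ell>4\pi K$. With the maps of Lemma~\ref{lem:model}, set
\[
f(x)=r\,\mu_{\alpha(x)}\big(\Phi(x)/r\big).
\]
Then $|f-f_0|\le2\kappa r$, and $f=f_0$ outside $A_r$. On $A_r$, one has
\[
df=d\mu_\alpha\circ d\Phi+r\,(\partial_\alpha\mu)\,d\alpha.
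\]
The singular values of the first term lie in the compact subset $[1-C\kappa,1+C\kappa]\cdot J$ of $I$. The second term tends uniformly to $0$ with $r$, since $\partial_\alpha\mu$ is periodic in $z$ and compactly supported in $w$. So $f\in\mathcal S$ for small $r$.

(iii) Sections. Let $r$ be smaller than the radius of $D$, and suppose that $s\colon D\to Q$ is a $K$-Lipschitz section of $f$. The closed curve $\theta\mapsto s(re^{i\theta})$ has length at most $2\pi rK$. It lies in $A_r$, where $\|d\Phi\|\le2$. Hence $c(\theta)=\Phi(s(re^{i\theta}))/r$ is a closed curve of length at most $4\pi K$. As $\alpha=1$ on $Q$, one has $\mu_1(c(\theta))=e^{i\theta}$. This contradicts Lemma~\ref{lem:model}(3).
\end{proof}

\begin{theorem}\label{thm:counter}
Let $p>q\ge2$ and $\epsilon\in(0,1)$. There is a Lipschitz map $f\colon\R^p\to\R^q$ such that
\[
(1-\epsilon)|\eta|\le|\xi|\le(1+\epsilon)|\eta|\qquad\text{for all $x$ and all $(\xi,\eta)\in\Lambda_x(f)$},
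\]
and which has no Lipschitz section over any nonempty open subset of $\R^q$.
\end{theorem}

\begin{proof}
The closure $\overline{\mathcal S}$ of $\mathcal S$ for locally uniform convergence is completely metrizable. For given $D,Q,K$, the maps in $\overline{\mathcal S}$ having a $K$-Lipschitz section $D\to Q$ form a closed subset, by Arzel\`a--Ascoli. This subset has empty interior by Lemma~\ref{lem:insert}. Let $D$ and $Q$ range over discs and balls with rational centers and radii, and $K$ over the positive integers. Baire's theorem gives $g\in\overline{\mathcal S}$ with no Lipschitz section over any disc.

Define $f(x,x',x'')=(g(x),x')$ on $\R^3\times\R^{q-2}\times\R^{p-q-1}$. A Lipschitz section of $f$ over a nonempty open set would give, on fixing $x'$, one of $g$ over a disc. Moreover, $f$ is a locally uniform limit of smooth maps whose $q$ singular values lie in $I$. So $f$ is $(1+\epsilon)$-Lipschitz, and Theorem~\ref{thm:graph} gives the upper bound on $|\xi|$. Lemma~\ref{lem:limit} gives the lower bound.
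\end{proof}

\begin{remark}
One cannot take $\epsilon=0$. By Lemma~\ref{lem:lift} applied to $\Gamma_f$ and to $Z_f$, such a map would send each closed ball onto a closed ball of the same radius. It would then be a $C^{1,1}$ submersion by \cite{BeG}, and would have Lipschitz local sections.

Taking $p=m+1$ and $q=m\ge2$, we get a Lipschitz manifold $Z_f$ of dimension $m+1$ which satisfies \eqref{eq:star} everywhere and contains no Lipschitz graph over a nonempty open subset of $\R^m$. So the bound on the dimension in Theorem~\ref{thm:lam} is optimal even if one asks only for a single leaf.
\end{remark}

\subsection{Jubin's conjecture}

\begin{theorem}\label{thm:conj}
Let $p\ge q\ge1$, and consider continuous maps from $p$-manifolds to $q$-manifolds.
\begin{enumerate}
\item All microlocal submersions have Lipschitz local sections if and only if $q=1$ or $p=q$.
\item All maps with Lipschitz local sections are microlocal submersions if and only if $p=q$.
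\end{enumerate}
\end{theorem}

\begin{proof}
(1) combines Proposition~\ref{prop:open} and Theorem~\ref{thm:counter}.

(2) If $p=q$, a continuous local section has open image by invariance of domain. It is therefore a local inverse, and Theorem~\ref{thm:inverse} applies.

If $p>q$, let $f(x)=(|x_1|-|x_2|,x_3,\dots,x_{q+1})$. This map has a Lipschitz section through every point: to increase the first component, move $x_1$ away from $0$, and to decrease it, move $x_2$ away from $0$. Let $\phi$ be the first coordinate of the target. Then $\Gamma_f\cap\{\phi<0\}$ is homeomorphic to $\{|x_1|<|x_2|\}$, which has two components in every ball centered at $0$. Hence $(\RG_{\{\phi\ge0\}}\Bbbk_{\Gamma_f})_0\ne0$, so $(0,d\phi)\in\Lambda_0(f)$.
\end{proof}

\subsection{Dependence on the coefficients}

By Theorem~\ref{thm:lam}, condition \eqref{eq:star} does not depend on $\Bbbk$ when $\dim Z\le m$. The next example shows that this fails in general. In particular, no property of sections can characterize microlocal submersions for all rings at once.

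\begin{proposition}
There is a Lipschitz function $\R^5\to\R$ which is a microlocal submersion for $\Bbbk=\mathbb Q$ but not for $\Bbbk=\mathbb Z/2$.
\end{proposition}

\begin{proof}
Choose a smooth function $h$ on $S^4$, with $0$ as a regular value, such that $A=\{h\le0\}$ is a tubular neighborhood of an embedded $\R P^2$. Set $f(x)=|x|\,h(x/|x|)$ and $f(0)=0$. Away from $0$, the function $f$ is smooth, and its gradient is bounded and of norm at least some $c>0$. So only the origin is in question.

The sheaf $F=\Bbbk_{\Gamma_f}$ is conic. Its Fourier--Sato transform $F^\wedge$ has stalks $F^\wedge_\nu=\RG_c(\{\nu\le0\};F)$. Moreover, $(w,\nu)\in\msupp(F)$ if and only if $(\nu,-w)\in\msupp(F^\wedge)$; see \cite[\S3.7 and Thm.~5.5.5]{KS}. Over the open convex cone $\{|\xi|<c\eta\}$, the microsupport of $F^\wedge$ thus lies in the zero section, so $F^\wedge$ is constant there. Consequently, $(0,1)\in\Lambda_0(f)$ if and only if $F^\wedge_{(0,1)}=\RG_c(\{f\le0\};\Bbbk)$ is nonzero.

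The set $\{f\le0\}$ is the infinite cone over $A$. Its compactly supported cohomology is, up to a shift, the reduced cohomology of $\R P^2$. This vanishes over $\mathbb Q$ but not over $\mathbb Z/2$. Since $\Lambda_0(f)$ is symmetric, the result follows.
\end{proof}

\end{document}
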